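\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal stability of $\mu$CH peakons]{Optimal Stability of the $\mu$-Camassa-Holm Peakons and Multipeakons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far in $H^1$ a solution of the $\mu$-Camassa-Holm equation can move from a periodic peakon or multipeakon if it starts at distance $\delta$. For the peakon of speed $c$, the largest distance to its translates is $(6\sqrt2\,|c|\delta/13)^{1/2}+O(\delta)$. For a multipeakon with $N\ge2$ masses of one sign, the largest distance to its isospectral set has the exact order $\sqrt{\delta\log\log(1/\delta)}$. Multipeakons with masses of both signs are unstable. The stability estimates need no sign condition on the perturbation and remain valid after wave breaking.
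\end{abstract}

\maketitle

\section{Introduction}
The $\mu$-Camassa-Holm ($\mu$CH) equation
\begin{equation}\label{muCH}
m_t+um_x+2u_xm=0,\qquad m=Au=\mu(u)-u_{xx},\qquad x\in S^1=\R/\Z,
\end{equation}
in which $\mu(u)=\int_{S^1}u\,dx$, is an integrable equation due to Khesin, Lenells and Misio\l ek \cite{KLM}. Like the Camassa-Holm (CH) equation \cite{CH}, it has breaking waves and peaked solitons. The Green function of $A$ is the periodic function
\[
G(x)=\tfrac{13}{12}-\tfrac12x(1-x),\qquad 0\le x\le1,
\]
and we write $G_\xi=G(\cdot-\xi)$. The peakon of speed $c$ is $c\varphi(x-ct)$, where $\varphi=\frac{12}{13}G_{1/2}$. More generally, an {\it $N$-peakon} is a function
\[
\phi=\sum_{j=1}^Np_jG_{x_j},\qquad x_1<\dots<x_N<x_1+1,
\]
with {\it masses} $p_j\neq0$. The flow preserves this form until two peaks collide \cite{LMT}, and it conserves the quantities
\[
I_k=\sum_{j_1<\dots<j_k}p_{j_1}\cdots p_{j_k}\,(x_{j_2}-x_{j_1})\cdots(x_{j_k}-x_{j_{k-1}})(x_{j_1}+1-x_{j_k}),\quad 1\le k\le N.
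\]
The {\it isospectral set} $\cT(\phi)$ consists of the $N$-peakons with the same $I_1,\dots,I_N$ as $\phi$. For $N=1$ it is the set of translates of $\phi$, and for general $N$ it is the set with respect to which orbital stability is measured.

Chen, Lenells and Liu \cite{CLL} proved that the peakon $c\varphi$ is orbitally stable in $H^1(S^1)$. Their theorem gives no rate, and it concerns solutions that are continuous in $H^1$ and conserve three functionals. It follows the work on CH peakons by Constantin and Strauss \cite{CS} on the line and by Lenells \cite{L1} on the circle. For the CH equation on the line, stability has also been proved for trains of peakons \cite{EM} and for conservative solutions after breaking \cite{GLW}. Square-root estimates have recently been obtained for the CH peakon on the line with momentum of one sign, as part of a study of the $b$-family \cite{CQ}, and for the periodic Degasperis-Procesi peakon \cite{DP}. The isospectral sets of periodic CH multipeakons are described in \cite{EK}. On the circle the peaks never separate, so the method used for trains does not apply, and we know of no earlier stability theorem for the multipeakons of \eqref{muCH}.

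In this paper we find the optimal form of the theorem of \cite{CLL} and settle the same question for every multipeakon. We work with {\it admissible} solutions, that is, distributional solutions that do not create energy (see section \ref{stabsec}). They may break, and may conserve or dissipate energy when they do. With $\dist$ denoting distance in $H^1(S^1)$, set
\[
\Omega_\phi(\delta)=\sup\big\{\dist(u(t),\cT(\phi)):\ u\text{ admissible},\ t\ge0,\ \dist(u(0),\cT(\phi))\le\delta\big\}.
\]

\begin{theorem}\label{main}
Let $\phi$ be an $N$-peakon. The following hold as $\delta\to0$.
\begin{itemize}
\item[(a)] If $\phi=c\varphi$, then $\Omega_\phi(\delta)=\kappa\sqrt{|c|\delta}+O(\delta)$, where $\kappa=(6\sqrt2/13)^{1/2}$.
\item[(b)] If $N\ge2$ and all masses have the same sign, then $\Omega_\phi(\delta)$ lies between two positive multiples of $\sqrt{\delta\log\log(1/\delta)}$.
\item[(c)] If there are masses of both signs, then $\Omega_\phi(\delta)$ does not tend to zero.
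\end{itemize}
\end{theorem}

Section \ref{outlinesec} explains the method. The upper bounds are proved in section \ref{stabsec}, the lower bounds in section \ref{optsec}, and part (c) in section \ref{instsec}. Section \ref{commentssec} contains two examples and remarks on the class of solutions.

\section{Outline of Proof}\label{outlinesec}
The argument of \cite{CLL} rests on three conservation laws. We use instead the whole spectrum of the string equation $-\psi''=zm\psi$ from the Lax pair of \cite{KLM}. With antiperiodic and periodic boundary conditions, the numbers $1/z$ are the eigenvalues of two compact self-adjoint operators $K^a_u$ and $K^p_u$. Three facts drive the proof.
\begin{itemize}
\item Along an admissible solution, no eigenvalue exceeds its initial value in modulus.
\item The Hilbert-Schmidt norm of $K_u^p$ is a function of the three conservation laws, and it controls the squared distance from $u$ to a peakon with the best constant.
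\item For an $N$-peakon, $K^a$ has rank $N$. After a perturbation of size $\delta$, the $j$th new eigenvalue is $O(\delta/j)$.
\end{itemize}
The first two facts give the upper bound in (a). For (b), we locate $N$ intervals of length $O(\delta)$ that carry the large eigenvalues. About $\log(1/\delta)$ dyadic scales lie between two such intervals, and the deviation of $u$ from a multipeakon on each scale is bounded by a matrix element of the remaining part of $K_u^a$. The total is at most a multiple of $\sum_{j\le\log(1/\delta)}\delta/j$. This is the source of the iterated logarithm.

For the lower bounds, we show that an arbitrarily small perturbation of a multipeakon can come close to any member of its isospectral set, up to translation. It then suffices to construct two isospectral multipeakons, one near $\cT(\phi)$ and one far from it.

Several tools are borrowed. We quote the solution of the inverse problem for discrete strings from \cite{BSS}. The Dubrovin equations and the Abel map belong to classical finite-gap theory, which was applied to the CH equation in \cite{CM}. Periodic trace formulas for CH at $H^1$ regularity appear in \cite{EKN}. The square root of the Jacobian, used in section \ref{instsec}, is the variable introduced for the Hunter-Saxton equation in \cite{L2}.

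\section{Proof of Stability}\label{stabsec}
We write $\|v\|_{H^1}^2=\int(v^2+v_x^2)$, $\|\cdot\|_p$ for the $L^p$-norm over a period, $\dirac_x$ for the unit mass at $x$, and $\mu=\mu(u)$. The symmetry $u(x,t)\mapsto-u(-x,t)$ reverses the signs of the masses, so in (a) and (b) we take them positive. The first conservation laws of \eqref{muCH} are
\[
H_0=\mu,\qquad H_1=\frac12\Big(\mu^2+\int u_x^2\Big),\qquad H_2=\int\Big(\mu u^2+\frac12uu_x^2\Big),
\]
and the equation is understood in the form
\begin{equation}\label{weak}
u_t+uu_x+A^{-1}\partial_x\big(2\mu u+\tfrac12u_x^2\big)=0.
\end{equation}
Put $q=u_x$ and $f=2\mu(u-\mu)-\frac12\int q^2$. Differentiation of \eqref{weak} gives
\begin{equation}\label{qeq}
q_t+(uq)_x=\tfrac12q^2+f.
\end{equation}

As in \cite{CLL}, a {\it weak solution} is a distributional solution $u\in C([0,T);H^1)$ of \eqref{weak} with $H_0,H_1,H_2$ constant. An {\it admissible solution} is a distributional solution $u\in C(S^1\times[0,T))$ such that $H_1[u(t)]\le H_1[u(0)]<\infty$ for all $t$ and
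\begin{equation}\label{energy}
(q^2)_t+(uq^2)_x\le2fq
\end{equation}
in distributions. It is {\it conservative} if equality holds in \eqref{energy}, as it does for smooth solutions. An admissible solution has constant mean, is weakly continuous in $H^1$, and is strongly continuous at $t=0$. The upper bounds in theorem \ref{main} take the following precise form.

\begin{theorem}\label{one}
There is an absolute constant $C$ with the following property. Let $c>0$, let $u$ be a weak or an admissible solution, and let $\delta=\|u(0)-c\varphi\|_{H^1}$. If $\xi(t)$ is any maximum point of $u(t)$, then
\[
\|u(t)-c\varphi(\cdot-\xi(t)+1/2)\|_{H^1}\le\kappa\sqrt{c\delta}+C\delta,\qquad 0\le t<T.
\]
\end{theorem}

\begin{theorem}\label{many}
Let $\phi$ be an $N$-peakon with positive masses, $N\ge2$. There are $C,\delta_*>0$ with the following property. If $u$ is admissible and $\dist(u(0),\cT(\phi))\le\delta\le\delta_*$, then each $u(t)$ is within $C\sqrt\delta$ in $H^1$ of an $N$-peakon whose masses and positions are within $C\delta\log\log(1/\delta)$ of those of a member of $\cT(\phi)$. In particular,
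\[
\dist(u(t),\cT(\phi))\le C\sqrt{\delta\log\log(1/\delta)},\qquad 0\le t<T.
\]
\end{theorem}

Let $\cH^p$ and $\cH^a$ be the spaces of $\psi\in H^1_{\rm loc}(\R)$ with $\psi(x+1)=\psi(x)$ and $\psi(x+1)=-\psi(x)$, respectively. On either space set
\[
Q_u(\psi_1,\psi_2)=\langle Au,\psi_1\psi_2\rangle=\int_0^1\big(\mu\psi_1\psi_2+u_x(\psi_1\psi_2)'\big)dx,\qquad Q_u(\psi)=Q_u(\psi,\psi).
\]
With respect to the inner product $\int\psi_1'\psi_2'$, let $K_u^a$ represent $Q_u$ on $\cH^a$. For $\mu>0$, let $K_u^p$ represent $Q_u(\psi)-\mu^{-1}Q_u(\psi,1)^2$ on $\cH^p/\R$. Both operators are compact. We list the eigenvalues of such an operator by min-max as $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $\lambda_{-1}\le\lambda_{-2}\le\dots\le0$.

\begin{lemma}\label{mono}
If $u$ is admissible and $\mu>0$, then $|\lambda_j(K_{u(t)})|\le|\lambda_j(K_{u(0)})|$ for all $t$ and all $j\ne0$, for both $K=K^a$ and $K=K^p$.
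\end{lemma}
\begin{proof}
Fix a real $z\neq0$, put $e=q^2$, and consider on $\cH^a$ or $\cH^p$ the form
\begin{equation}\label{form}
\|\psi'\|_2^2-zQ_{u(t)}(\psi)=\int\big((\psi'-zq\psi)^2-(z\mu+z^2e)\psi^2\big)dx.
\end{equation}
Its negative index is the number of $j$ with $z\lambda_j>1$, plus one in the periodic case if $z>0$. We must show that this index never exceeds its initial value. Let $\nu(t)$ be the $k$th eigenvalue of \eqref{form} relative to $L^2$. It suffices to prove that $\nu(0)\ge0$ implies $\nu(t)\ge0$.

Let a bar denote convolution with a nonnegative mollifier of width $\epsilon$ in $x$ and $\epsilon'$ in $t$. Let $\bar\nu(t)$ be the $k$th eigenvalue of the right side of \eqref{form} with $\bar q,\bar e$ in place of $q,e$. For an $L^2$-normalized eigenfunction $\psi$, put $\chi=\psi'-z\bar q\psi$ and $b=z\mu+\bar\nu$. Then $\chi'=-z\bar q\chi-(b+z^2\bar e)\psi$, so
\begin{gather*}
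(\psi^2)'=2z\bar q\psi^2+2\psi\chi,\qquad(\psi\chi)'=\chi^2-(b+z^2\bar e)\psi^2,\\
(\chi^2+b\psi^2)'=-2z\big(\bar q\chi^2+z\bar e\psi\chi-b\bar q\psi^2\big).
\end{gather*}
Since $\|\bar q\|_2$ and $\|\bar e\|_1$ are bounded, so are $\bar\nu$, $\|\psi\|_{H^1}$ and $\|\chi\|_{W^{1,1}}$, uniformly in $t,\epsilon,\epsilon'$. The function $\bar\nu$ is locally Lipschitz, and for almost every $t$ its derivative is the time derivative of the form evaluated on a normalized eigenfunction. By \eqref{qeq} and \eqref{energy},
\begin{align*}
-\bar\nu_t&=\int\big(2z\bar q_t\psi\chi+z^2\bar e_t\psi^2\big)\\
&\le\int\big(2z\,\overline{uq}\,(\psi\chi)'+z^2\,\overline{ue}\,(\psi^2)'+z(\bar e+2\bar f)\psi\chi+2z^2\,\overline{fq}\,\psi^2\big).
\end{align*}
Replace $\overline{uq},\overline{ue},\overline{fq}$ by $\bar u\bar q,\bar u\bar e,\bar f\bar q$. The integrand becomes
\[
-\bar u(\chi^2+b\psi^2)'+z\bar e\psi\chi+z\bar f(\psi^2)'.
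\]
Integrating by parts, and using $\bar f_x=2\mu\bar q$ and $\int(\chi^2+b\psi^2)'=0$, we find that its integral is $2\bar\nu\int\bar q\psi^2$. Hence $-\bar\nu_t\le C|\bar\nu|+C\mathcal E$, where
\[
\mathcal E(t)=\int\big(|\overline{uq}-\bar u\bar q|(1+\bar e)+|\overline{ue}-\bar u\bar e|(1+|\bar q|)+|\overline{fq}-\bar f\bar q|\big)dx.
\]

Let $\epsilon'\to0$ first, so that only the mollification in $x$ remains. Put $\omega(t)=\sup_x\int_{x-\epsilon}^{x+\epsilon}q^2$. The oscillation of $u$ on $[x-\epsilon,x+\epsilon]$ is at most $\sqrt{2\epsilon\omega}$, and $\overline{|q|}\le C\sqrt{\omega/\epsilon}$. Thus $\mathcal E\le C(\omega+\sqrt{\epsilon\omega})$, which tends to zero pointwise and boundedly as $\epsilon\to0$. In the same iterated limit $\bar\nu\to\nu$ almost everywhere. Gronwall's inequality for the negative parts gives $\nu^-(t)\le e^{C(t-s)}\nu^-(s)$ for almost all $s<t$. Strong continuity at zero lets us take $s=0$. Finally, min-max shows that $\nu^-$ is weakly lower semicontinuous in $u$, so the inequality holds for every $t$.
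\end{proof}

We turn to the single peakon. Define
\[
X=2H_1-\tfrac{13}{12}\mu^2,\qquad\cL[u]=X^2+\tfrac{13}3\mu^2X-8\mu\big(H_2-\tfrac{47}{45}\mu^3\big),
\]
and put $h_0(x)=\frac12x(1-x)$.

\begin{lemma}\label{ident}
Let $u\in H^1(S^1)$ with $\mu>0$. For any $\xi$, the function $v=u-\mu G_\xi$ satisfies
\begin{gather}
\|v'\|_2^2=X-2\mu\big(u(\xi)-\tfrac{13}{12}\mu\big),\label{dist}\\
\cL[u]=\|v'\|_2^4+4\mu\int(u(\xi)-u)v'^2-4\mu^2\int v^2=\mu^2\|K_u^p\|_{HS}^2.\label{Lid}
\end{gather}
\end{lemma}
\begin{proof}
Take $\xi=0$. We have $\mu(v)=0$ and $\int G'h'=h(0)-\mu(h)$ for all $h\in H^1(S^1)$. This gives $X=2\mu v(0)+\|v'\|_2^2$, which is \eqref{dist}; it is the energy expansion of \cite{CLL}. Since $H_2[G]=47/45$ and $2G-G'^2$ is constant, the choices $h=Gv$ and $h=v^2$ give
\[
2H_2[u]-\tfrac{94}{45}\mu^3=\tfrac{13}6\mu^2v(0)+\mu v(0)^2+\mu\int v^2+\int uv'^2.
\]
The first equality in \eqref{Lid} follows by substitution.

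Identify $\cH^p/\R$ with $H_0^1(0,1)$ and put $\tilde v=v-v(0)$. As $Au=\mu\dirac_0-v''$, we have $K_u^p=K-\mu^{-1}\tilde v\otimes\tilde v$, where $K$ represents $\int v'(\psi^2)'$. The kernel $k(x,y)=\min(x,y)-xy$ satisfies $\partial_x\partial_y(k^2)=4h_0(x)\dirac_0(x-y)-4k$. For smooth $v$ it follows that
\[
\|K\|_{HS}^2=\iint k(x,y)^2v''(x)v''(y)\,dx\,dy=4\int h_0v'^2-4\int v^2,
\]
and the outer equality extends to $v\in H^1$ by density. Also $\langle K\tilde v,\tilde v\rangle=2\int\tilde vv'^2$ and $\mu h_0-\tilde v=u(0)-u$. Expanding $\|K_u^p\|_{HS}^2$ completes the proof.
\end{proof}

\begin{lemma}\label{coer}
There are absolute constants $\epsilon_0,C>0$ such that, if $\mu(u)=1$, $\cL=\cL[u]\le\epsilon_0$, and $\xi$ is a maximum point of $u$, then
\[
\|u-G_\xi\|_{H^1}\le\cL^{1/4}+C\cL^{1/2}.
\]
\end{lemma}
\begin{proof}
Take $\xi=0$, and put $v=u-G$, $d=\|v'\|_2$ and $a=\max v-\min v$. We may assume $a>0$.

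We first show that $a\to0$ as $\cL\to0$. By \eqref{Lid}, $d^4-d^2\le\cL$, so a sequence with $\cL\to0$ is bounded in $H^1$. Any weak limit has $K^p=0$. For this limit, the real functional $m$ is multiplicative on trigonometric polynomials, so it is a unit point mass. The limit is thus a translate of $G$ with its maximum at $0$, which is $G$ itself. Weak convergence in $H^1$ is uniform, and the claim follows.

We may therefore assume that $a$ is small. Define $\rho\in[2a,4a]$ by $h_0(\rho)=a$. On $J=[\rho,1-\rho]$ we have
\[
u(0)-u\ge h_0-a=\tfrac12(x-\rho)(1-\rho-x)=:h_J.
\]
The Legendre operator $-\partial_xh_J\partial_x$ on $J$ has eigenvalues $0,1,3,6,\dots$, and its first two eigenfunctions are affine. So, with $v_J$ the mean of $v$ on $J$, there is a $\beta\in\R$ such that
\[
\int_Jh_Jv'^2-\int_J(v-v_J)^2\ge\tfrac23Z,\qquad Z=\int_Jh_J(v'-\beta)^2.
\]
Since $u(0)-u\ge0$ everywhere and $\int_0^1v^2\le\int_J(v-v_J)^2+2\rho a^2$, \eqref{Lid} yields
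\begin{equation}\label{dZ}
d^4+\tfrac83Z\le\cL+32a^3.
\end{equation}
By Cauchy-Schwarz, the integral of $|v'-\beta|$ over $[2\rho,1-2\rho]$ is at most $C\sqrt{Z\log(1/a)}$, and that of $|v'|$ over the complement is at most $4\sqrt a\,d$. As $\int v'=0$, a multiple of the sum of these two bounds controls $|\beta|$. Hence
\[
a\le\|v'\|_1\le C\sqrt{Z\log(1/a)}+C\sqrt a\,d.
\]
With \eqref{dZ} this gives $a^2\le C(\cL+a^3)\log(1/a)$. For small $a$ we conclude that $a^2\le C\cL\log(1/a)$, and so $a\le C\cL^{5/12}$. Now \eqref{dZ} gives $d^4\le\cL+C\cL^{5/4}$, and the lemma follows from $\|v\|_{H^1}^2\le d^2+a^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{one}]
By the scaling $u\mapsto\alpha u(x,\alpha t)$ and a translation, we may take $c=13/12$ and replace $c\varphi$ by $G$. Then $\kappa\sqrt c=2^{-1/4}$. The energy bound gives $\|u(t)\|_{H^1}\le C(1+\delta)$, so only small $\delta$ need be considered.

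Write $u(0)=G+v_0$, $b=\mu(v_0)$, and $v=u(0)-\mu G=v_0-bG$. From $h_0=\frac18-\frac12G'^2$ we obtain
\[
\tfrac18v_0'^2+\tfrac14b^2h_0-h_0v'^2=\tfrac12(G'v_0'+2bh_0)^2\ge0.
\]
Thus $\int h_0v'^2\le\delta^2/8$, and \eqref{Lid} with $\xi=0$ gives $\cL[u(0)]\le\frac12\delta^2(1+C\delta)$. For a weak solution $\cL$ is constant. For an admissible one, $\cL[u(t)]\le\cL[u(0)]$ by lemmas \ref{mono} and \ref{ident}. Since $\cL$ is homogeneous of degree four, lemma \ref{coer} applied to $u(t)/\mu$ yields
\[
\|u(t)-\mu G_{\xi(t)}\|_{H^1}\le2^{-1/4}\sqrt\delta+C\delta.
\]
As $|\mu-1|\le\delta$, the theorem follows.
\end{proof}

For theorem \ref{many} we need coordinates on the set of multipeakons. Consider an $n$-peakon with masses of arbitrary signs, where $n=g+1\ge2$. Let $M(z)$ be the transfer matrix of $-\psi''=zm\psi$ over $(x_1,x_1+1]$, acting on $(\psi,\psi')$. Multiplying out its factors gives
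\[
\Delta(z):=\tfrac12\operatorname{tr}M(z)=1+\tfrac12\sum_{k=1}^n(-z)^kI_k.
\]
Note that $I_1=\mu$ and $I_2=-X$. Write
\[
M_{12}(z)=\prod_{k=1}^g(1-z\zeta_k),\qquad y_k=M_{22}(1/\zeta_k),\qquad D(\lambda)=\prod_{k=1}^g(\lambda-\zeta_k).
\]
The following is contained in \cite[Theorems 4.1, 4.2, 5.3, 5.5 and Lemma 5.4]{BSS}.

\begin{lemma}[\cite{BSS}]\label{bss}
The $\zeta_k$ are real, distinct and nonzero, and as many of them are positive as there are positive masses among $p_2,\dots,p_n$. Moreover $-y_k\zeta_k^{g-1}/D'(\zeta_k)>0$. Conversely, distinct nonzero real $\zeta_k$ and numbers $y_k$ satisfying these inequalities come from unique masses $p_2,\dots,p_n$ and spacings $x_{j+1}-x_j$ if and only if certain Hankel determinants, rational in the data, do not vanish. This condition holds if all $\zeta_k>0$. The masses and spacings are rational functions of the data, regular where the condition holds.
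\end{lemma}

Since $\mu$ then determines $p_1$, the numbers $(\mu,\zeta,y)$, with $\zeta_1<\dots<\zeta_g$, are analytic coordinates on labelled $n$-peakons modulo translation. Put
\[
P(\lambda)=\lambda^n\Delta(1/\lambda),\qquad R=P^2-\lambda^{2n},\qquad w_k=\tfrac12\zeta_k^n(y_k-y_k^{-1}).
\]
Because $\det M=1$,
\begin{equation}\label{interp}
P(\zeta_k)=\tfrac12\zeta_k^n(y_k+y_k^{-1}),\qquad R(\zeta_k)=w_k^2.
\end{equation}
These values and $\mu$ determine $P=\lambda^n-\frac\mu2\lambda^{n-1}+\cdots$. The sign of $P(\zeta_k)$ is that of $-D'(\zeta_k)$, so $P$ has $n$ simple real zeros separated by the $\zeta_k$. They are nonzero since $I_n\neq0$, so $R<0$ at each of them. As $\deg R\le2g+1$, there are exactly two zeros $\alpha_k\le\beta_k$ of $R$, with multiplicity, between the $k$th and $(k+1)$st zeros of $P$. The {\it gap} $[\alpha_k,\beta_k]$ contains $\zeta_k$; it is {\it open} if $\alpha_k<\beta_k$. Writing $R=(\lambda-\alpha_k)(\beta_k-\lambda)R_k$, with $R_k>0$ on the gap, we see that $(\zeta_k,w_k)$ lies on the oval $\Gamma_k$ given by
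\begin{equation}\label{oval}
\zeta=\frac{\alpha_k+\beta_k}2+\frac{\beta_k-\alpha_k}2\cos s,\qquad w=\frac{\beta_k-\alpha_k}2\sqrt{R_k(\zeta)}\,\sin s.
\end{equation}
Conversely, take a point of $\Gamma=\Gamma_1\times\dots\times\Gamma_g$ with all $\zeta_k\ne0$. The numbers $y_k=(P(\zeta_k)+w_k)/\zeta_k^n$ have the signs required in lemma \ref{bss}, because $P$ has constant sign on each gap. If the Hankel determinants do not vanish, the point therefore defines an $n$-peakon with the same $P$.

For $\mu>0$ we also have
\begin{equation}\label{prod}
P+\lambda^n=2\prod\big(\lambda-\lambda_j(K^a)\big),\qquad P-\lambda^n=-\frac\mu2\prod\big(\lambda-\lambda_j(K^p)\big),
\end{equation}
with products over the nonzero eigenvalues. Indeed, every zero of the left sides is an eigenvalue by Floquet theory, and the ranks are at most $n$ and $n-1$. This proves \eqref{prod} on the dense set where all $|y_k|\neq1$, since there the zeros are simple. The general case follows by continuity.

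For the rest of this section $\phi$ is as in theorem \ref{many}, $\cT=\cT(\phi)$, and constants may depend on $\phi$. By \eqref{prod}, $K^a\ge0$ on $\cT$, so all members of $\cT$ have positive masses. Since $I_1$ and $I_N$ are fixed, $\cT$ is compact. We denote by $p_*>0$ and $\ell_*>0$ the smallest mass and the smallest distance between adjacent peaks that occur in $\cT$.

\begin{lemma}\label{decay}
If $u$ is admissible and $\dist(u(0),\cT)\le\delta$ with $\delta$ small, then for all $t$ and $j\ge1$,
\begin{gather}
\lambda_j(K_{u(t)})\le\lambda_j(K_\phi)+C\delta\qquad(K=K^a,K^p),\label{upper}\\
\lambda_{N+j}(K^a_{u(t)})\le C\delta/j,\qquad|\lambda_{-j}(K^a_{u(t)})|\le C\delta/j.\label{tail}
\end{gather}
Moreover, $\dist(u(t),\cT)\to0$ as $\delta\to0$, uniformly in $u$ and $t$.
\end{lemma}
\begin{proof}
By lemma \ref{mono} it suffices to prove \eqref{upper} and \eqref{tail} at $t=0$. The first holds because the operators are locally Lipschitz in $u$. Write $u(0)=\phi_0+v$ with $\phi_0\in\cT$ and $\|v\|_{H^1}\le\delta$. Cut the circle into at most $2j$ intervals of length at most $1/j$, on each of which $\int v_x^2\le\delta^2/j$. If $\psi$ vanishes at the cuts, then $|\psi|\le j^{-1/2}\|\psi'\|_{L^2(J)}$ on each interval $J$, so $|Q_v(\psi)|\le3\delta j^{-1}\|\psi'\|_2^2$. Hence $|\lambda_{\pm j}(K_v^a)|\le C\delta/j$. This gives \eqref{tail}, since $K^a_{\phi_0}$ is nonnegative of rank $N$.

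Now take a sequence of such functions $u(t)$ with $\delta\to0$, converging weakly to $u_\infty$. By min-max, $K^a_{u_\infty}\ge0$ and $\lambda_j(K^a_{u_\infty})\le\lambda_j(K^a_\phi)$ for all $j\ge1$. So $Au_\infty$ is a nonnegative measure supported on at most $N$ points. Evaluation at a point has norm $1/2$ on $\cH^a$, so both operators have trace $\mu(\phi)/4$. Their eigenvalues therefore coincide, and $u_\infty\in\cT$ by \eqref{prod}. Since $H_1$ is constant on $\cT$ and $H_1[u(t)]\le H_1[u(0)]$, the convergence is strong.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $u\in H^1(S^1)$, and let $\dist(u,\cT)$ and $\eta>0$ be sufficiently small. Suppose that $\lambda_{N+j}(K_u^a)\le\eta/j$ and $|\lambda_{-j}(K_u^a)|\le\eta/j$ for all $j\ge1$. Then there is an $N$-peakon $\tilde\phi$ with mean $\mu(u)$, and with masses and positions close to those of a member of $\cT$, such that
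\[
\|(u-\tilde\phi)'\|_2^2\le C\eta,\qquad\|(u-\tilde\phi)'\|_1\le C\eta\log\log(1/\eta).
\]
\end{lemma}
\begin{proof}
Put $F(x)=\mu x-u_x(x)$ on $\R$. Functions supported in an interval of length less than one are identified with their antiperiodic extensions, and for them $Q_u(\psi_1,\psi_2)=-\int F(\psi_1\psi_2)'$. Let $\phi_0\in\cT$ be nearest to $u$. The corresponding function $F_0$ is a step function with jumps $p_j$ at the peaks $x_j$, and $F$ is close to $F_0$ in $L^2_{\rm loc}$. Set $h=10\eta/p_*$.

{\it Step 1: locating the peaks.} Call $\psi$ {\it heavy} if $Q_u(\psi)>\eta\|\psi'\|_2^2$. Since $\lambda_{N+1}\le\eta$, there are no $N+1$ heavy functions with nonoverlapping supports. For $b\ge a+h$, let $\psi_{a,b}$ equal $\sin\frac{\pi(x-a)}{2h}$ on $[a,a+h]$, $1$ on $[a+h,b]$, $\cos\frac{\pi(x-b)}{2h}$ on $[b,b+h]$, and $0$ elsewhere. Then $\|\psi_{a,b}'\|_2^2=\pi^2/(4h)$ and
\[
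Q_u(\psi_{a,b})=F_h(b)-F_h(a),\qquad F_h(x)=\frac\pi{2h}\int_0^hF(x+s)\sin\frac{\pi s}h\,ds.
\]
So $\psi_{a,b}$ is heavy whenever $F_h(b)-F_h(a)\ge p_*/4$.

By averaging, there are intervals $[a_j,a_j+3h]\subset(x_j-\ell_*/4,x_j)$ and $[b_j-h,b_j+2h]\subset(x_j,x_j+\ell_*/4)$ on which the mean of $|F-F_0|$ is small. Thus $|F_h-F_0|\le p_*/16$ on $[a_j,a_j+2h]$ and on $[b_j-h,b_j]$. It follows that $F_h(b_j)-F_h(a_j)\ge7p_*/8$, and that some $\xi_j\in(a_j+2h,b_j-h)$ satisfies $F_h(\xi_j)=F_h(b_j)-p_*/4$. The $N$ functions $\psi_{\xi_j,b_j}$ are heavy, so no $\psi_{a_j,\xi_j-h}$ is. Therefore
\[
F_h(\xi_j)-F_h(\xi_j-h)>\big(\tfrac78-\tfrac14-\tfrac14\big)p_*>p_*/4,
\]
and each {\it core} $[\xi_j-h,\xi_j+h]$ supports a heavy function.

Let $K'$ be the compression of $K_u^a$ to the functions that vanish on the cores. Adjoining these $N$ heavy functions to a trial space shows that $\lambda_j(K')>\eta/j$ would imply $\lambda_{N+j}(K_u^a)>\eta/j$. Hence
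\begin{equation}\label{compress}
|\lambda_{\pm j}(K')|\le\eta/j,\qquad j\ge1.
\end{equation}

{\it Step 2: between the cores.} For an interval $J$, let $F_J$ be the mean of $F$ on $J$ and put $E_J=\int_J(F-F_J)^2$. Let $\psi_J$ be supported in $J$, with $\psi_J'=F-F_J$ there. If $\chi=1$ on $J$, then
\begin{equation}\label{test}
Q_u(\psi_J,\chi)=-E_J,\qquad\|\psi_J'\|_2^2=E_J.
\end{equation}
We may take $\chi$ supported in the concentric double $2J$, with $\|\chi'\|_2^2=4/|J|$. So if $2J$ avoids the cores, then $\frac12(|J|E_J)^{1/2}$ is a matrix element of $K'$ between unit vectors supported in $2J$.

Cover $[\xi_j+8h,\xi_{j+1}-8h]$ by a Whitney chain of intervals $J_k$, $|k|\le k_0$, such that $2^{-k_0}$ is comparable to $h$, both $|J_k|$ and $|J_k\cap J_{k+1}|$ are comparable to $2^{-|k|}$, and the doubles $2J_k$ avoid the cores and have bounded overlap. Put $s_k=(|J_k|E_{J_k})^{1/2}$. The doubles split into a bounded number of disjoint families, and each family gives two orthonormal systems. By Ky Fan's inequality, the sum of the $s_k$ over a family is at most twice the sum of the $2k_0+1$ largest singular values of $K'$. Thus \eqref{compress} gives
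\[
s_k\le C\eta,\qquad\sum_ks_k\le C\eta\log k_0\le C\eta\log\log(1/\eta).
\]
Comparison on the overlap gives $|F_{J_k}-F_{J_{k+1}}|\le C(s_k+s_{k+1})/|J_k|$. With $\gamma_j=F_{J_0}$, we obtain
\[
\|F-\gamma_j\|_{L^2(J_k)}\le C|J_k|^{-1/2}\sum_{|i|\le|k|}2^{|i|-|k|}s_i.
\]
Summation over $k$ yields
\begin{equation}\label{between}
\int_{\xi_j+8h}^{\xi_{j+1}-8h}|F-\gamma_j|^2\le\frac{C\eta^2}h\le C\eta,\qquad\int_{\xi_j+8h}^{\xi_{j+1}-8h}|F-\gamma_j|\le C\eta\log\log(1/\eta).
\end{equation}

{\it Step 3: near the cores.} Let $J=[\xi_j-9h,\xi_j+9h]$. Take a cutoff $\chi$ that equals $1$ on $J$ and has $\|\chi'\|_2\le C$, so that $|Q_u(\chi)|\le C$. We have $|Q_u(\psi_J)|=2|\int\psi_J\psi_J'^2|\le2|J|^{1/2}E_J^{3/2}$. Apply the inequality $Q_u(\psi)\ge-\eta\|\psi'\|_2^2$ to $\psi=\chi+s\psi_J$. By \eqref{test},
\[
2sE_J\le C_1+s^2\big(\eta E_J+2|J|^{1/2}E_J^{3/2}\big).
\]
If $E_J>0$, the choice $s=C_1/E_J$ gives $1\le C_1(\eta/E_J+2(|J|/E_J)^{1/2})$. Hence $E_J\le C\eta$. The interval $J$ overlaps each of the two adjacent intervals of \eqref{between} in length $h$, so $|F_J-\gamma_{j-1}|+|F_J-\gamma_j|\le C$.

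Let $\tilde F=\gamma_j$ on $(\xi_j,\xi_{j+1})$, where $\xi_{j+N}=\xi_j+1$ and $\gamma_{j+N}=\gamma_j+\mu$. We have shown that $\int_J|F-\tilde F|^2\le C\eta$, and so also $\int_J|F-\tilde F|\le C\eta$. Set $\tilde\phi=\sum_{j=1}^N(\gamma_j-\gamma_{j-1})G_{\xi_j}$. Its mean is $\mu$, and $(u-\tilde\phi)'$ is $\tilde F-F$ minus its mean, which proves both estimates. Finally, $\tilde F$ has at most $N$ jumps per period and is $L^2$-close to $F_0$. So the sizes and positions of its jumps are close to those of $F_0$.
\end{proof}

\begin{lemma}\label{pert}
Let $\tilde\phi$ be an $N$-peakon with masses and positions close to those of a member of $\cT$, and let $v$ be small in $H^1$.
\begin{itemize}
\item[(i)] If $\mu(v)=0$, the $N$ largest eigenvalues of $K^a$ and the $N-1$ largest of $K^p$ change by $O(\|v'\|_1+\|v\|_{H^1}^2)$ from $\tilde\phi$ to $\tilde\phi+v$.
\item[(ii)] Let $K''$ be the compression of $K_v^a$ to the functions vanishing at the peaks of $\tilde\phi$. Then $\lambda_{N+j}(K^a_{\tilde\phi+v})-\lambda_j(K'')$ and $\lambda_{-j}(K^a_{\tilde\phi+v})-\lambda_{-j}(K'')$ are $O(\|v\|_{H^1}^2)$, uniformly in $j\ge1$.
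\end{itemize}
\end{lemma}
\begin{proof}
Let $B=K_{\tilde\phi+v}-K_{\tilde\phi}$, so that $\|B\|\le C\|v\|_{H^1}$, and let $E$ be the projection onto the range of $K_{\tilde\phi}$. The nonzero eigenvalues of $K_{\tilde\phi}$ are bounded below by a positive constant. For every $s>0$, the off-diagonal part $B_o$ of $B$ satisfies
\[
\pm B_o\le sE+s^{-1}\|B\|^2(1-E).
\]
Taking for $s$ a small constant proves (ii). Taking for $s$ a large multiple of $\|B\|^2$ shows that the large eigenvalues move by $O(\|EBE\|+\|B\|^2)$. The range of $E$ consists of functions that are linear between the peaks, and for these $\|\psi'\|_\infty\le C\|\psi'\|_2$. Hence $\|EBE\|\le C\|v'\|_1$ if $\mu(v)=0$, which proves (i).
\end{proof}

\begin{proof}[Proof of theorem \ref{many}]
Put $\epsilon=\delta\log\log(1/\delta)$. By lemma \ref{decay}, lemma \ref{key} applies to $u(t)$ with $\eta=C\delta$. It gives an $N$-peakon $\tilde\phi$ with $\|u(t)-\tilde\phi\|_{H^1}\le C\sqrt\delta$. By lemma \ref{pert}(i) and \eqref{upper},
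\[
\lambda_j(K_{\tilde\phi})\le\lambda_j(K_\phi)+C\epsilon\qquad(K=K^a,K^p).
\]
The traces of $K^a_{\tilde\phi}$ and $K^a_\phi$ are one quarter of the means, so they differ by $O(\delta)$. Therefore the eigenvalues of these two operators differ by $O(\epsilon)$. By \eqref{prod}, the same holds for the $I_k$, and hence for the traces $I_2/I_1$ of $K^p$. So the eigenvalues of $K^p_{\tilde\phi}$ and $K^p_\phi$ also differ by $O(\epsilon)$.

Thus the zeros and the leading coefficients of the polynomials $R$ of $\tilde\phi$ and $\phi$ differ by $O(\epsilon)$. The parametrization \eqref{oval} is Lipschitz in these quantities, also at closed gaps. So the point $(\zeta,w)$ of $\tilde\phi$ is within $O(\epsilon)$ of a point of the set $\Gamma$ of $\phi$. The gaps of $\phi$ lie in $(0,\infty)$. By lemma \ref{bss} and the compactness of $\Gamma$, the latter point defines a member of $\cT$ whose masses and positions, after a translation, are within $O(\epsilon)$ of those of $\tilde\phi$. The last assertion follows from $\|G_x-G_y\|_{H^1}^2\le C|x-y|$.
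\end{proof}

\section{Proof of Optimality}\label{optsec}
The following theorem completes parts (a) and (b) of theorem \ref{main}.

\begin{theorem}\label{sharp}
For small $\delta$ we have $\Omega_{c\varphi}(\delta)\ge\kappa\sqrt{c\delta}$. If $\phi$ is an $N$-peakon with positive masses and $N\geq2$, there is a $c_0>0$ such that $\Omega_\phi(\delta)\ge c_0\sqrt{\delta\log\log(1/\delta)}$ for small $\delta$. Both bounds remain true if only global conservative solutions are allowed in the definition of $\Omega$.
\end{theorem}

Up to its first collision, an $n$-peakon evolves by the system (see \cite{LMT})
\begin{equation}\label{ode}
\dot x_j=u(x_j),\qquad\dot p_j=-p_j\langle u_x\rangle(x_j),
\end{equation}
where $\langle\cdot\rangle$ is the average of the one-sided limits. The resulting solution is conservative, because it is smooth between the peaks and the peaks move with velocity $u$.

\begin{lemma}\label{dub}
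Along \eqref{ode}, the polynomial $P$ is constant and
\begin{equation}\label{dubeq}
\dot\zeta_k=\frac{w_k}{D'(\zeta_k)},\qquad\dot w_k=\frac{R'(\zeta_k)}{2D'(\zeta_k)}.
\end{equation}
\end{lemma}
\begin{proof}
The vector $Y=(\psi,\psi'-zq\psi)$ is continuous at the peaks and satisfies $Y_x=UY$, where we set
\[
U=\begin{pmatrix}zq&1\\-z\mu-z^2q^2&-zq\end{pmatrix},\qquad W=\begin{pmatrix}0&-1/(2z)\\ \mu/2-zf&0\end{pmatrix}.
\]
Between the peaks, \eqref{qeq} gives $U_t+(uU)_x-W_x+[U,W]=0$. This is the compatibility condition for $Y_x=UY$ and $Y_t+uY_x=WY$. Since $W$ is continuous and $\dot x_j=u(x_j)$, the monodromy matrix $\hat M$ of $U$ based at $x_1$ satisfies $\hat M_t=[W(x_1),\hat M]$. It is conjugate to $M$ by a unipotent lower triangular matrix. Hence $\Delta$ is constant, and $\partial_tM_{12}=-\frac12\zeta_k(y_k-y_k^{-1})$ at $z=1/\zeta_k$. This is the first equation. The second follows from $w_k^2=R(\zeta_k)$ where $w_k\ne0$, and on the whole phase space by continuity.
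\end{proof}

\begin{lemma}\label{trans}
Let $\phi_1,\phi_2$ be $n$-peakons with the same $I_1,\dots,I_n$ and with $\mu>0$. For every $\epsilon>0$ there are a global conservative solution $u$, a time $t>0$ and a point $\xi$ such that
\[
\|u(0)-\phi_1\|_{H^1}<\epsilon,\qquad\|u(t)-\phi_2(\cdot-\xi)\|_{H^1}<\epsilon.
\]
\end{lemma}
\begin{proof}
{\it Step 1: continuation through collisions.} Start from an $n$-peakon with all gaps open. Then \eqref{dubeq} is an analytic vector field on the torus $\Gamma$, and its flow is global. The masses, spacings and Hankel determinants of lemma \ref{bss} are meromorphic in $t$. Outside a discrete set of times we therefore obtain an $n$-peakon. Its energy is constant, so $u$ is bounded, and we define $x_1(t)$ by integrating $\dot x_1=u(x_1)$. By lemma \ref{dub}, \eqref{ode} holds between the exceptional times.

The moments $\int_0^1s^ku(x_1+s)\,ds$ and $\int_0^1s^ku_x^2(x_1+s)\,ds$ are polynomials in the masses and spacings. They are meromorphic and bounded in $t$, hence continuous. So at an exceptional time the one-sided limits of $u$ in $C(S^1)$, and of $u_x^2\,dx$ as a measure, exist and agree. Thus \eqref{weak} and equality in \eqref{energy} hold across that time, and $u$ is a global conservative solution.

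{\it Step 2: linearization.} A polynomial $V$ of degree less than $g$ is determined by its periods $\oint_{\Gamma_k}V\,d\zeta/w$, because if they all vanish then $V$ has a zero in each gap. For $l\in\Z^g$, let $V_l$ have periods $l_1,\dots,l_g$, and put
\[
\vartheta_l=\sum_k\int^{(\zeta_k,w_k)}V_l\,\frac{d\zeta}w\in\R/\Z.
\]
The functions $\vartheta_l$, for $l$ in the standard basis, map $\Gamma$ to $(\R/\Z)^g$. This map is a local diffeomorphism, since the $\zeta_k$ are distinct and $d\zeta/w$ does not vanish on the ovals. It induces an isomorphism of fundamental groups, so it is a diffeomorphism. By \eqref{dubeq}, $\dot\vartheta_l=\sum_kV_l(\zeta_k)/D'(\zeta_k)$, which is the coefficient of $\lambda^{g-1}$ in $V_l$. Call $P$ {\it nonresonant} if this coefficient is nonzero for all $l\ne0$. In that case every forward orbit is dense in $\Gamma$, by Kronecker's theorem.

{\it Step 3: nonresonant polynomials are dense among those with open gaps.} Write $P=\lambda^n-\frac\mu2\Pi$, where $\Pi=\prod_{k=1}^g(\lambda-\nu_k)$ and $\nu_1<\dots<\nu_g$. After a small change of $\Pi$, the numbers $\log|\nu_k|$ are rationally independent. Fix $\Pi$ and let $\mu$ increase. The polynomial $\Delta-1$ is proportional to $\mu$. Its local maxima are positive and its local minima are below $-2$, and this persists as $\mu$ grows. So the $2g+1$ zeros of $R$ stay real and simple, and $V_l$ is analytic in $\mu$ on a half-line. It suffices to show that, for $l\ne0$, we cannot have $\deg V_l\le g-2$ on the whole half-line. Then all but countably many $\mu$ are nonresonant.

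Suppose the contrary, and let $\mu\to\infty$. We have $R=\frac{\mu^2}4\Pi\tilde\Pi$ with $\tilde\Pi=\Pi-4\lambda^n/\mu$. The polynomial $\tilde\Pi$ has one zero asymptotic to $\mu/4$, and one at distance $(4+o(1))b_k$ from each $\nu_k$, where
\[
b_k=\frac{|\nu_k|^n}{\mu|\Pi'(\nu_k)|}.
\]
The $k$th gap tends to $(\nu_k,\nu_{k+1})$, with $\nu_{g+1}=\infty$. Put $V=4V_l/\mu$ and write $V/\Pi=\sum_jr_j/(\lambda-\nu_j)$. By assumption $\sum r_j=0$. For fixed $a>0$ we have $\int_0^a(s(s+4b))^{-1/2}ds=\log(a/b)+o(1)$ as $b\to0$. With suitable orientations of the ovals, it follows that
\[
l_k=\int_{\alpha_k}^{\beta_k}\frac{V\,d\lambda}{\sgn(\Pi)\sqrt{\Pi\tilde\Pi}}=\int_{\nu_k+b_k}^{\nu_{k+1}-b_{k+1}}\frac V\Pi\,d\lambda+o(|r|).
\]
For $k=g$ the upper limit is $\infty$; the far end of this gap is negligible because $V/\Pi=O(|r|\lambda^{-2})$. Evaluate the integrals and set $l_k^*=l_k+\dots+l_g$. This gives
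\[
l_k^*=r_k\log\mu-nr_k\log|\nu_k|+\sum_{j\ne k}(r_k-r_j)\log|\nu_k-\nu_j|+o(|r|).
\]
Hence $r_k\log\mu\to l_k^*$. On summing over $k$, the first and third terms drop out, and
\[
\sum_kl_k^*=-n\sum_kr_k\log|\nu_k|+o(1/\log\mu).
\]
The right side tends to zero, so the left side is zero. Multiplying by $\log\mu$, we find $\sum l_k^*\log|\nu_k|=0$. Thus $l=0$, a contradiction.

{\it Step 4: conclusion.} Perturb $\phi_1$ so that all $|y_k|\neq1$. Then all gaps are open, and by \eqref{interp} the map $(\mu,\zeta,y)\mapsto P$ is open near this point. By step 3, a further small perturbation makes $P$ nonresonant. By \eqref{oval}, the new torus $\Gamma$ passes close to the point $(\zeta,w)$ of $\phi_2$. Steps 1 and 2 now give the required solution.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp} for one peakon]
Normalize $c\varphi$ to $G$ as before, and fix a small $\delta$. For $h>0$ set
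\begin{align*}
\phi_1&=G+\delta h^{-1/2}\big(G_{(1-h)/2}-G_{(1+h)/2}\big),\\
\phi_2&=\tfrac12(G+G_\ell)+(e/h)^{1/2}(G_\ell-G_{\ell+h}).
\end{align*}
Both are 3-peakons with $I_1=1$, and $\|\phi_1-G\|_{H^1}\to\delta$ as $h\to0$. Put $s=\ell(1-\ell)$. As $h\to0$, the pair $(I_2,I_3)$ tends to $(-\delta^2,-\delta^2/4)$ for $\phi_1$, and to $(s/4-e,-es/2)$ for $\phi_2$, locally uniformly in $(e,\ell)$. The system
\[
e-s/4=\delta^2,\qquad es=\delta^2/2
\]
has a nondegenerate solution with $e>0$ and $0<\ell<1/2$. By degree theory, for small $h$ there are nearby values of $(e,\ell)$ for which $\phi_1$ and $\phi_2$ have the same $I_2$ and $I_3$.

As $h\to0$, $\phi_2$ tends uniformly to $\frac12(G+G_\ell)$, whose maximum is $\frac{13}{12}-\frac s4$. By \eqref{dist},
\[
\min_\xi\|(\phi_2-G_\xi)'\|_2^2\longrightarrow\delta^2+\frac s2=e+\frac s4=\sqrt{\delta^4+\delta^2/2}>\frac\delta{\sqrt2}.
\]
Lemma \ref{trans} gives $\Omega_G(\delta')\ge2^{-1/4}\sqrt\delta$ for every $\delta'>\delta$. Letting $\delta$ increase to $\delta'$ proves the claim.
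\end{proof}

\begin{proof}[Proof of theorem \ref{sharp} for $N\ge2$]
Choose $\phi_0\in\cT$ with peaks $x_1=0$ and $x_2=\ell_*$. Let $\phi^\theta$ be the $N$-peakon with $x_1=0$ and parameters $\theta=(p_1,\dots,p_N,x_2,\dots,x_N)$, and let $\phi_0=\phi^{\theta_0}$. Put $x_{N+1}=1$ and $L=\lfloor(\log(1/\delta))^{1/2}\rfloor$.

{\it Step 1: the initial state.} Let $\phi_1=\phi_0+v$, where
\[
Av=\delta\sum_{k=1}^{2L}(-1)^k\dirac_{kh},\qquad h=\frac{\ell_*}{2L+1}.
\]
Since the signs alternate, $\|v\|_{W^{1,\infty}}\le C\delta$. The solution of $-\psi''=z(Av)\psi$ with $\psi(0)=0$ and $\psi(h)=1$ has
\[
\psi((2k+1)h)=\frac{\sin((2k+1)s)}{\sin s},\qquad\text{where }z\delta h=2\sin s.
\]
So the nonzero eigenvalues of the operator $K''$ in lemma \ref{pert} are $\pm\tau_j$, where
\[
\tau_j=\frac{\delta h}{2\sin(\pi j/(2L+1))},\qquad1\le j\le L.
\]
Each $\tau_j$ is comparable to $\delta/j$, and $\tau_j-\tau_{j+1}\ge C^{-1}\delta L^{-3}$. In particular
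\[
\Lambda:=\sum_{j=1}^L\tau_j\ge C^{-1}\delta\log\log(1/\delta).
\]
By lemma \ref{pert}(ii), $K^a_{\phi_1}$ has $2L$ distinct small eigenvalues $\pm\tau_j+O(\delta^2)$.

{\it Step 2: separating the signs.} We place the negative eigenvalues to the left of $x_2$ and the positive ones to its right. Let the parameters $(\theta,t^+,t^-)$ range over the box
\[
|\theta-\theta_0|\le\delta^{4/5},\qquad|t_j^\pm-\tau_j|\le\delta L^{-4}\quad(1\le j\le L).
\]
With $\ell_i=x_{i+1}-x_i$ and $r_j=L^{-12j}$, set
\[
\sigma=\sum_{j=1}^L\frac1{r_j(1-r_j)}\Big(\frac{t_j^+}{\ell_2}\dirac_{x_2+\ell_2r_j}-\frac{t_j^-}{\ell_1}\dirac_{x_1+\ell_1r_j}\Big),\qquad\phi_2=\phi^\theta+A^{-1}\sigma.
\]
The total variation of $\sigma$ satisfies $\|\sigma\|\le C\delta L^{12L}\le\delta^{9/10}$. On $H_0^1(0,\ell)$, evaluation at $\ell r$ has squared norm $\ell r(1-r)$. The normalized evaluations at $\ell r<\ell r'$ have inner product in $(0,\sqrt{r/r'}]$, so their Gram matrix at the points $\ell r_j$ is within $O(L^{-6})$ of the identity in norm. Lemma \ref{pert}(ii) therefore gives
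\begin{equation}\label{small}
\lambda_{N+j}(K^a_{\phi_2})=t_j^++O(\delta L^{-6}),\qquad-\lambda_{-j}(K^a_{\phi_2})=t_j^-+O(\delta L^{-6}).
\end{equation}

{\it Step 3: matching the spectra.} Fix a disc about the origin whose interior contains the $N-1$ zeros of $M_{12}$ for $\phi_0$. Suppose that the transfer matrix $M$ of a multipeakon $u$ over $(0,1]$ is close to that of $\phi_0$ on this disc. Then $M_{12}$ has $N-1$ simple real zeros there. These zeros, the values of $M_{22}$ at them, and $\mu=-2\Delta'(0)$ give the coordinates of a unique $N$-peakon $\phi^{\Theta(u)}$ near $\phi_0$. The vector $\Theta(u)$ is a smooth function of $M$, and $\Theta(\phi^\theta)=\theta$. The system $Y_x=UY$ shows that $\Theta(\phi_1)=\theta_0+O(\delta)$. Also $\Theta(\phi_2)=\theta+O(\|\sigma\|)$.

Consider the continuous map that sends $(\theta,t^+,t^-)$ to $\Theta(\phi_2)$ and the left sides of \eqref{small}. It moves each coordinate by a small fraction of the corresponding radius of the box. The same data for $\phi_1$ differ from the center of the box by a small fraction of these radii. By Brouwer's theorem, we can choose the parameters so that $\phi_1$ and $\phi_2$ have the same $\Theta$ and the same $2L$ small eigenvalues.

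Both are $(N+2L)$-peakons, so the difference of their polynomials $\Delta$ has degree at most $N+2L$. It has a double zero at $0$, a further $N-1$ zeros in the disc by \eqref{interp}, and $2L$ zeros outside the disc by \eqref{prod}. Hence it vanishes identically, and $\phi_2\in\cT(\phi_1)$.

{\it Step 4: the displacement of the peak.} Let $M(x',x)$ be the transfer matrix of $\phi^\theta$ from $x$ to $x'$, and let $E_{ij}$ be the matrix units. Adding $\sigma$ changes $M$ by $\int\Xi\,d\sigma+O(\|\sigma\|^2)$, where
\[
\Xi(x)=-zM(1,x)E_{21}M(x,0).
\]
This function is continuous on $[0,1]$ and quadratic between the peaks. The factor of $M$ at $x_2$ is $1-zp_2E_{21}$, and $E_{21}$ anticommutes with $[E_{21},E_{12}]$. Consequently
\[
\partial_{p_j}M=\Xi(x_j)\quad(2\le j\le N),\qquad\partial_{x_2}M=p_2\langle\Xi'\rangle(x_2);
\]
both sides of the last identity equal $-zp_2M(1,x_2+)[E_{21},E_{12}]M(x_2-,0)$. Let $\Psi(x)$ be the derivative of the $x_2$-component of $\Theta$ in the direction $\Xi(x)$. From $\Theta(\phi^\theta)=\theta$ we get
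\[
\Psi(x_j)=0\quad(2\le j\le N),\qquad p_2\langle\Psi'\rangle(x_2)=1.
\]
Moreover $\Psi(0)=\Psi(1)=0$, since a mass at an endpoint changes neither $\zeta_k$ nor $y_k$. Thus $\Psi=b_i(x-x_i)(x_{i+1}-x)/\ell_i$ on $[x_i,x_{i+1}]$, where the $b_i$ are bounded and $b_2-b_1=2/p_2$. The $x_2$-component of $\Theta(\phi_1)=\Theta(\phi_2)$ now reads
\[
\ell_*+O(\delta)=x_2+b_2\sum_jt_j^+-b_1\sum_jt_j^-+O(\|\sigma\|^2)=x_2+\frac{2\Lambda}{p_2}+O(\delta).
\]
Hence $r:=(\ell_*-x_2)/2\ge C^{-1}\Lambda$ for small $\delta$.

The peaks of any $\hat\phi\in\cT$ are at least $\ell_*$ apart. So one of the peaks $x_1,x_2$ of $\phi^\theta$ is at distance at least $r$ from all peaks of $\hat\phi$. On the interval of radius $r$ about this peak, $(\phi^\theta-\hat\phi)'$ has one jump of size at least $p_*/2$ and otherwise has bounded derivative. Therefore $\|\phi^\theta-\hat\phi\|_{H^1}^2\ge C^{-1}r$, and
\[
\dist(\phi_2,\cT)\ge C^{-1}\sqrt\Lambda-C\delta^{9/10}.
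\]
Since $\dist(\phi_1,\cT)\le C\delta$ and $\cT$ is translation invariant, lemma \ref{trans} and a rescaling of $\delta$ complete the proof.
\end{proof}

\section{Proof of Instability}\label{instsec}
Part (c) of theorem \ref{main} holds in a stronger form, which involves no continuation past breaking.

\begin{theorem}\label{unstable}
Let $\phi$ be an $N$-peakon with masses of both signs. There are $\epsilon_0,T>0$ such that, for every $\delta>0$, some Lipschitz continuous conservative solution $\tilde u$ on $S^1\times[0,T]$ has $\|\tilde u(0)-\phi\|_{H^1}<\delta$, while $\tilde u(T)$ is at distance at least $\epsilon_0$ from every $N$-peakon.
\end{theorem}
\begin{proof}
{\it Step 1: a collision occurs.} If all zeros of $P$ had one sign, so would the $\zeta_k$, whichever peak is labelled $x_1$. By lemma \ref{bss}, all masses would then have that sign. So $0$ lies between two consecutive zeros of $P$. As $R(0)=P(0)^2>0$, we have $\alpha_k<0<\beta_k$ for some $k$. By \eqref{dubeq}, the point $(\zeta_k,w_k)$ moves around $\Gamma_k$ in one direction with speed bounded below. But $\zeta_k\ne0$ for every $N$-peakon. Hence the solution $u$ of \eqref{ode} with $u(0)=\phi$ has a finite maximal time $T$. The norm $\|u_x\|_\infty$ is unbounded on $[0,T)$, since it controls the logarithmic derivatives of the masses and spacings.

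{\it Step 2: Lagrangian form.} Take $x_1(0)=0$, let $\gamma(s,t)$ be the flow of $u$, and put $\rho=\sqrt{\gamma_s}$. Then $q\circ\gamma=2\rho_t/\rho$, and \eqref{qeq} becomes $\rho_{tt}=\frac12(f\circ\gamma)\rho$, that is,
\begin{equation}\label{lag}
\rho_{tt}=\Big[\mu\Big(B-\int_0^1B\rho^2\Big)-\int_0^1\rho_t^2\Big]\rho,\qquad B(s)=\int_0^s2\rho\rho_t.
\end{equation}
This is a polynomial ordinary differential equation for $(\rho,\rho_t)\in L^\infty(0,1)^2$. It preserves the constraints $\int\rho^2=1$ and $\int\rho\rho_t=0$, because $1-\int\rho^2$ satisfies a homogeneous linear equation of second order.

Conversely, take a solution of \eqref{lag} that satisfies the constraints and has $\inf\rho>0$. The formulas $\gamma_s=\rho^2$, $\gamma(0,0)=0$ and $\gamma_t=u\circ\gamma=\mu+B-\int B\rho^2$ define a periodic Lipschitz function $u$ of mean $\mu$. The identities
\[
(2\rho\rho_t)_t=2\rho_t^2+(f\circ\gamma)\rho^2,\qquad(4\rho_t^2)_t=4(f\circ\gamma)\rho\rho_t
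\]
are \eqref{qeq} and equality in \eqref{energy}. Since the mean is constant, \eqref{weak} follows, and $u$ is conservative.

{\it Step 3: the perturbation.} For the multipeakon of step 1, the bracket in \eqref{lag} is bounded. So $(\rho,\rho_t)$ extends to $t=T$, and $|\rho|+|\rho_t|\ge c_0>0$. As $u_x$ is unbounded, $\inf\rho(T)=0$. Between adjacent peaks $u_{xx}=\mu$, so the oscillation of $\log\rho$ on each interval $(x_j(0),x_{j+1}(0))$ is at most $|\mu|T$. On each such interval, $\rho(T)$ therefore either vanishes identically or is bounded below. Let $Z\ne\emptyset$ be the union of the intervals of the first kind. On $Z$ we have $\rho_t(T)\le-c_0$.

For small $\tau>0$, prescribe at $t=T$ the data
\[
\tilde\rho=a\big(\rho-\tau(1+s)\rho_t\mathbf 1_Z\big),\qquad\tilde\rho_t=\rho_t-\tilde\rho\int_0^1\tilde\rho\rho_t,
\]
where $a=1+O(\tau^2)$ is chosen so that $\int\tilde\rho^2=1$. Solve \eqref{lag} backward. The solution exists on $[0,T]$ and is within $O(\tau)$ of $(\rho,\rho_t)$ in $L^\infty$. It satisfies $\inf\tilde\rho>0$. Indeed, on $Z$ and near $t=T$ we have $\tilde\rho_t<0$ and $\tilde\rho(T)\ge c_0\tau/2$, while elsewhere $\rho$ is bounded below. We obtain a Lipschitz solution $\tilde u$ with flow $\tilde\gamma$. At $t=0$, $\tilde\gamma_s=1+O(\tau)$ and $\tilde u_x\circ\tilde\gamma=\phi_x+O(\tau)$, so $\tilde u(0)\to\phi$ in $H^1$ as $\tau\to0$.

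Let $\hat\phi$ be an $N$-peakon with $\|\tilde u(T)-\hat\phi\|_{H^1}\le1$, so that its mean is bounded. There is an interval $J\subset Z$, of length bounded below independently of $\tau$ and $\hat\phi$, such that $\tilde\gamma(J,T)$ contains no peak of $\hat\phi$. There $\hat\phi_x$ is a constant plus $O(1)$. Hence, at $t=T$,
\begin{align*}
\|\tilde u_x-\hat\phi_x\|_2&\ge\|2\tilde\rho_t-(\hat\phi_x\circ\tilde\gamma)\tilde\rho\|_{L^2(J)}\\
&\ge c_0\inf_{\alpha\in\R}\|2+\alpha(1+s)\|_{L^2(J)}-O(\tau).
\end{align*}
The infimum has a positive lower bound depending only on $|J|$. This proves the theorem.
\end{proof}

\section{Comments}\label{commentssec}
If $\phi$ has $N$ equal masses at equal distances, it is a traveling wave with $N$ crests per period. By the arithmetic-geometric mean inequality, its translates are the only positive $N$-peakons with the same $I_1$ and $I_N$. Theorem \ref{main} therefore shows that this wave is orbitally stable in the usual sense, and that for $N\ge2$ its rate is strictly worse than that of the wave with one crest.

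The solutions used in theorem \ref{sharp} may pass through collisions. The exponent $1/2$ in theorem \ref{one} is, however, already optimal for the weak solutions of \cite{CLL}. The 2-peakons $(1-\delta)G+\delta G_{1/2}$ and $\frac12(G+G_\delta)$ have the same $I_1$ and $I_2$. By \eqref{dubeq} they lie, up to translation, on one periodic orbit without collisions. The first is within $O(\delta)$ of $G$. By \eqref{dist}, the second is at distance at least $\frac12\sqrt{\delta(1-\delta)}$ from every translate of $G$. The same orbits rule out asymptotic stability.

Global solutions of \eqref{muCH} with $H^1$ data are constructed in \cite{GLZ}, and global conservative ones in \cite{LY}. Our proofs use neither these constructions nor any uniqueness property. Theorem \ref{one} covers all the weak solutions of \cite{CLL}, whereas our proof of theorem \ref{many} needs the local inequality \eqref{energy}. We have not determined the best constants in theorem \ref{main}(b).

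\begin{thebibliography}{99}
\small

\bibitem{BSS} \textsc{R. Beals, D. H. Sattinger and J. Szmigielski,} Multipeakons and the classical moment problem, {\it Adv. Math.} {\bf 154} (2000), 229--257; arXiv:solv-int/9906001.

\bibitem{CH} \textsc{R. Camassa and D. Holm,} An integrable shallow water equation with peaked solitons, {\it Phys. Rev. Lett.} {\bf 71} (1993), 1661--1664.

\bibitem{CLL} \textsc{R. M. Chen, J. Lenells and Y. Liu,} Stability of the $\mu$-Camassa-Holm peakons, {\it J. Nonlinear Sci.} {\bf 23} (2013), 97--112; arXiv:1011.4130.

\bibitem{CQ} \textsc{Y. Chen and Z. Qiao,} Orbital stability of peakons for the $b$-family of equations, arXiv:2612.21373.

\bibitem{CM} \textsc{A. Constantin and H. P. McKean,} A shallow water equation on the circle, {\it Comm. Pure Appl. Math.} {\bf 52} (1999), 949--982.

\bibitem{CS} \textsc{A. Constantin and W. Strauss,} Stability of peakons, {\it Comm. Pure Appl. Math.} {\bf 53} (2000), 603--610.

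\bibitem{EK} \textsc{J. Eckhardt and A. Kostenko,} The inverse spectral problem for periodic conservative multi-peakon solutions of the Camassa-Holm equation, arXiv:1801.04612.

\bibitem{EKN} \textsc{J. Eckhardt, A. Kostenko and N. Nicolussi,} Trace formulas and continuous dependence of spectra for the periodic conservative Camassa-Holm flow, arXiv:1907.01911.

\bibitem{EM} \textsc{K. El Dika and L. Molinet,} Stability of multipeakons, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 1517--1532.

\bibitem{GLW} \textsc{Y. Gao, H. Liu and T. K. Wong,} Stability of peakons of the Camassa-Holm equation beyond wave breaking, {\it J. Math. Phys.} {\bf 63} (2022), 121503.

\bibitem{GLZ} \textsc{G. Gui, Y. Liu and M. Zhu,} On the wave-breaking phenomena and global existence for the generalized periodic Camassa-Holm equation, arXiv:1107.3191.

\bibitem{KLM} \textsc{B. Khesin, J. Lenells and G. Misio\l ek,} Generalized Hunter-Saxton equation and the geometry of the group of circle diffeomorphisms, {\it Math. Ann.} {\bf 342} (2008), 617--656.

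\bibitem{L1} \textsc{J. Lenells,} Stability of periodic peakons, {\it Int. Math. Res. Not.} (2004), no. 10, 485--499.

\bibitem{L2} \textsc{J. Lenells,} The Hunter-Saxton equation describes the geodesic flow on a sphere, {\it J. Geom. Phys.} {\bf 57} (2007), 2049--2064.

\bibitem{LMT} \textsc{J. Lenells, G. Misio\l ek and F. Ti\u{g}lay,} Integrable evolution equations on spaces of tensor densities and their peakon solutions, {\it Comm. Math. Phys.} {\bf 299} (2010), 129--161.

\bibitem{LY} \textsc{W. Luo and Z. Yin,} Global conservative solution for the periodic $\mu$-Camassa-Holm equation, arXiv:1609.09176.

\bibitem{DP} Orbital stability of periodic peakons for the Degasperis-Procesi equation, preprint, arXiv:2612.25846.

\end{thebibliography}
\end{document}
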